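# Short proofs for the convergence of group actions on metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima and Shioya introduced equivariant versions of Gromov's box and observable distances. They proved that these are metrics, that equivariant convergence implies convergence of the quotients, and that forgetting the group is a proper map for the box distance. We give short, self-contained proofs of all these results and of their application to lens spaces. The proofs rest on one lemma about weak limits of couplings and on a majority vote over the group. They also show that passing to the quotient is Lipschitz, and that properness holds for the observable distance.

## 1. Definitions and results

### Definitions

An *mm-space* is a complete separable metric space $X$ with a Borel probability measure $\mu_X$ of full support. We write $d$ for the metric of any such space, and $\mathrm{Lip}_1(X)$ for the set of real 1-Lipschitz functions. An *mm-isomorphism* is a surjective measure-preserving isometry. The group $\operatorname{Aut}X$ of mm-isomorphisms $X\to X$ carries the topology of pointwise convergence, and $1$ denotes its identity.

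Let $\mathcal X_{\rm eq}$ be the set of pairs $(X,G)$ with $G$ a closed subgroup of $\operatorname{Aut}X$. We identify $(X,G)$ with $(Y,H)$ if $\varphi G\varphi^{-1}=H$ for some mm-isomorphism $\varphi:X\to Y$. The quotient $X/G$ carries the image measure and the distance
$$\bar d(x,x')=\inf_{g\in G}d(gx,x').$$

The *Ky Fan distance* between maps $u,v$ from a probability space to a metric space is
$$k_\nu(u,v)=\inf\{t>0:\nu(d(u,v)>t)\le t\}.$$
It is a pseudometric describing convergence in measure. For a measure on $X\times Y$, the letters $x,y$ inside $k$ denote the coordinate maps.

Let $\pi$ be a Borel probability measure on $X\times Y$, and let $g\in\operatorname{Aut}X$ and $h\in\operatorname{Aut}Y$. For $S\subset X\times Y$ put
$$\operatorname{dis}_{g,h}S=\sup_{(x,y),(x',y')\in S}|d(gx,x')-d(hy,y')|,\qquad \operatorname{dis}S=\operatorname{dis}_{1,1}S,$$
with value $0$ if $S$ is empty. Define
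$$b^\pi(g,h)=\inf_{S\text{ Borel}}\max\{1-\pi(S),\ \operatorname{dis}_{g,h}S\}.$$
By inner regularity we may restrict to compact $S\subset\operatorname{supp}\pi$. So $b^\pi$ is the quantity called $d^\pi$ in [NS].

The *Hausdorff distance* between sets $A$ and $B$ for a cost $w$ on $A\times B$ is $\max\{\sup_A\inf_B w,\ \sup_B\inf_A w\}$. Let $\rho^\pi(g,h)$ be the Hausdorff distance between $\mathrm{Lip}_1(X)$ and $\mathrm{Lip}_1(Y)$ for the cost
$$(f,f')\mapsto\max\{k_\pi(f(x),f'(y)),\ k_\pi(f(gx),f'(hy))\}.$$

Throughout, $c$ stands for either $b$ or $\rho$, and $c^\pi(G,H)$ is the Hausdorff distance between $G$ and $H$ for the cost $c^\pi$. The *equivariant box* and *observable distances* are
$$\square((X,G),(Y,H))=\inf_\pi b^\pi(G,H),\qquad d_{\rm conc}((X,G),(Y,H))=\inf_\pi\rho^\pi(G,H),$$
where $\pi$ ranges over the couplings of $\mu_X$ and $\mu_Y$. For trivial groups we write $\square(X,Y)$ and $d_{\rm conc}(X,Y)$. By [N], these are Gromov's distances [G].

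### The theorem

**Theorem.**

**(A)** *Both $\square$ and $d_{\rm conc}$ are metrics on $\mathcal X_{\rm eq}$.*

**(B)** *For all $(X,G),(Y,H)\in\mathcal X_{\rm eq}$,*
$$\square(X/G,Y/H)\le 12\,\square((X,G),(Y,H)),$$
$$d_{\rm conc}(X/G,Y/H)\le 6\,d_{\rm conc}((X,G),(Y,H)).$$
*In particular, equivariant convergence in either metric implies convergence of the quotients in that metric.*

**(C)** *The map $(X,G)\mapsto X$ is continuous and proper for $\square$. More precisely, if $(X_n,G_n)\in\mathcal X_{\rm eq}$ and $\square(X_n,Y)\to0$, then a subsequence of $(X_n,G_n)$ converges to $(Y,H)$ for some closed subgroup $H\subset\operatorname{Aut}Y$.*

Section 6 deduces the convergence of lens spaces. Section 7 proves (C) for $d_{\rm conc}$ as well.

### Previous results

The analogous theory without measures is due to Fukaya [F] and Fukaya–Yamaguchi [FY]. Nakajima and Shioya [NS] proved:

- part (A), in Theorems 4.7 and 4.10;
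- the convergence statements in (B), in Theorems 5.4 and 5.7;
- part (C), in Theorem 6.5;
- the lens space application, in Theorem 7.1.

Their statement of (C) leaves the subsequence implicit. Their proof passes to one, and this is necessary. For quotients they give no rate in $\square$. In $d_{\rm conc}$ they give a square-root bound depending on observable diameters, which we recover from (B) in Section 4.

I know of no other proofs of these results. Nakajima [N] treats (A) without groups. Mémoli, Needham and Nguyen [MNN] study a different distance, defined for a fixed group by invariant couplings.

### What is new

The main contribution is the simpler argument.

| Result | Ingredients in [NS] | Replaced here by |
|---|---|---|
| Nondegeneracy | Continuity in the coupling, compactness of families of Lipschitz functions, comparison of the two distances | Lemma 1 |
| Box quotients | Thick–thin decomposition, Gromov–Hausdorff precompactness of the groups, matched nets | A majority vote |
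| Observable quotients | Truncation, $L^1$ estimates, a limit formula for observable diameters | The same vote |
| Properness | Weak Hausdorff limits of relations, two Borel–Cantelli arguments, Strassen's theorem | Lemma 1 and a subadditive function |

To my knowledge, the linear bounds in (B) and properness for $d_{\rm conc}$ are also new.

Several ideas are borrowed. From [NS] I keep the gluing proof of the triangle inequality, the elementary estimates (1) and (6) below, the use of Haar measure, and the idea of representing a symmetry of $X_n$ by a measure on $Y\times Y$. That a coupling without distortion lives on the graph of an isomorphism is standard; see [N, §7]. The maps $p_n$ in Sections 5 and 7 are versions of the usual approximating maps [S, Chapters 4–5]. Correction by majority vote is familiar from [BLR]. Everything needed from these sources is proved below.

Besides elementary measure theory and probability, we use four textbook facts.

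- *Prokhorov's theorem.* If the marginals of probability measures $\sigma_n$ on $X\times Y$ converge weakly to $\mu_X$ and $\mu_Y$, then a subsequence converges weakly to a coupling of $\mu_X$ and $\mu_Y$.
- *Portmanteau theorem.* If $\sigma_n\to\sigma$ weakly and $U$ is open, then $\liminf\sigma_n(U)\ge\sigma(U)$.
- *Gluing lemma.* Probability measures on $X\times Y$ and $Y\times Z$ with the same $Y$-marginal are marginals of one probability measure on $X\times Y\times Z$.
- *Haar measure.* A compact group has a bi-invariant Borel probability measure.

## 2. Limits of almost isometric couplings

**Lemma 1.** *Let probability measures $\sigma_n$ on $X\times Y$ converge weakly to a coupling $\sigma$ of $\mu_X$ and $\mu_Y$, and suppose $c^{\sigma_n}(1,1)\to0$. Then $\operatorname{supp}\sigma$ is the graph of an mm-isomorphism $\varphi:X\to Y$. Moreover:*

*(i) $k_{\sigma_n}(\varphi x,y)\to0$.*

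*(ii) If $g\in\operatorname{Aut}X$, $h_n\in\operatorname{Aut}Y$ and $c^{\sigma_n}(g,h_n)\to0$, then $h_n\to\varphi g\varphi^{-1}$ pointwise.*

*Proof.* We claim that $c^{\sigma_n}(g,h_n)\to0$ implies
$$d(h_ny,y')\to d(gx,x')\quad\text{for all }(x,y),(x',y')\in\operatorname{supp}\sigma.\tag{$*$}$$

If $\sigma_n(S_n)\to1$, then by the portmanteau theorem every neighbourhood of a point of $\operatorname{supp}\sigma$ meets $S_n$ for all large $n$. So any such sets $S_n$ contain points $(x_n,y_n)\to(x,y)$ and $(x_n',y_n')\to(x',y')$.

For $c=b$, choose $S_n$ with $\operatorname{dis}_{g,h_n}S_n\to0$. Since $g$ and $h_n$ are isometries, $(*)$ follows.

For $c=\rho$, let $f=d(\cdot,x')$. Choose $f_n\in\mathrm{Lip}_1(Y)$ and $S_n$ so that $f(u)-f_n(v)$ and $f(gu)-f_n(h_nv)$ tend to zero uniformly for $(u,v)\in S_n$. Then
$$\begin{aligned}d(gx,x')&=f(gx_n)-f(x_n')+o(1)\\&=f_n(h_ny_n)-f_n(y_n')+o(1)\le d(h_ny,y')+o(1).\end{aligned}$$
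Starting instead from $d(\cdot,y')\in\mathrm{Lip}_1(Y)$ gives the reverse inequality. This proves $(*)$.

Taking $g=1$ and $h_n=1$ shows that $\operatorname{supp}\sigma$ is the graph of an isometry $\varphi$ between its two projections. The support is complete, so these projections are complete and hence closed. They have full measure, so they equal $X$ and $Y$. Since $\sigma$ is a coupling, $\varphi_*\mu_X=\mu_Y$.

For (i), apply weak convergence to the function $\min\{1,d(\varphi x,y)\}$. For (ii), take $x'=gx$ in $(*)$, which gives $h_n\varphi x\to\varphi gx$. ∎

**Corollary 2.** *The group $\operatorname{Aut}Y$ is compact, and $k_{\mu_Y}$ metrizes its topology.*

*Proof.* Suppose $k_{\mu_Y}(h_n,h)\to0$. Every ball $B(y,r)$ has positive measure, so for large $n$ it contains a point $z$ with $d(h_nz,hz)<r$. Then $d(h_ny,hy)<3r$. Conversely, pointwise convergence implies convergence in measure. Sequences suffice here, since for isometries the pointwise topology is determined by a countable dense set.

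Given any sequence $h_n$, the couplings $\sigma_n=(1,h_n)_*\mu_Y$ satisfy $b^{\sigma_n}(1,1)=0$. Prokhorov's theorem and Lemma 1(i) give $\varphi\in\operatorname{Aut}Y$ with $k_{\mu_Y}(\varphi,h_n)\to0$ along a subsequence. ∎

The metric $k_{\mu_Y}$ is bi-invariant, so the group operations are continuous. The action is jointly continuous because it is isometric. Thus a closed subgroup $H$ has a Haar probability measure and compact orbits. The quotient $Y/H$ is an mm-space: it is complete because a sequence with summable consecutive distances lifts to such a sequence in $Y$.

## 3. Proof of (A)

For every coupling $\pi$,
$$c^\pi(1,1)\le2\,c^\pi(G,H).\tag{1}$$
For $c=\rho$ this follows from $\rho^\pi(1,1)\le\rho^\pi(g,h)$. For $c=b$, match $1\in H$ with some $g\in G$. If $\operatorname{dis}_{g,1}S\le\varepsilon$, then comparing a point of $S$ with itself gives $d(gx,x)\le\varepsilon$ on $S$. Hence $\operatorname{dis}S\le2\varepsilon$.

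*Nondegeneracy.* Suppose $c^{\pi_n}(G,H)\to0$ for couplings $\pi_n$, which we may assume converge weakly. By (1), Lemma 1 gives an mm-isomorphism $\varphi$. For $g\in G$, choose $h_n\in H$ with $c^{\pi_n}(g,h_n)\to0$. Since $H$ is closed, Lemma 1(ii) gives $\varphi g\varphi^{-1}\in H$. Exchanging the two factors gives $\varphi^{-1}H\varphi\subset G$. So $(X,G)$ and $(Y,H)$ are isomorphic.

*Triangle inequality.* Glue couplings $\pi_1$ on $X\times Y$ and $\pi_2$ on $Y\times Z$, and let $\pi$ be the resulting marginal on $X\times Z$. For automorphisms $g,h,l$ of $X,Y,Z$,
$$c^\pi(g,l)\le c^{\pi_1}(g,h)+c^{\pi_2}(h,l).$$
For $\rho$, this is the triangle inequality for the Ky Fan distance of the glued measure. For $b$, take compact sets $S\subset X\times Y$ and $T\subset Y\times Z$. Their composite relation $R\subset X\times Z$ is compact and satisfies
$$\pi(R)\ge\pi_1(S)+\pi_2(T)-1,\qquad\operatorname{dis}_{g,l}R\le\operatorname{dis}_{g,h}S+\operatorname{dis}_{h,l}T.$$
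Now take Hausdorff distances between the groups, and then infima over $\pi_1$ and $\pi_2$.

Symmetry, and vanishing on isomorphic pairs, are immediate. ∎

## 4. Proof of (B)

Fix a coupling $\pi$ with $c^\pi(G,H)<\varepsilon$. We couple the quotients by the image of $\pi$.

The difficulty is that each group element has its own exceptional set, and these sets may cover the whole space. We therefore keep the points that are good for more than half of the group. Let $\lambda$ be the Haar probability measure of $H$. For closed $E\subset X\times Y$, put
$$E^*=\bigl\{(x,y):\lambda\{h:(x,hy)\in E\}>\tfrac12\bigr\}.$$
By Fubini's theorem and Markov's inequality, $E^*$ is Borel and
$$\pi\{(x,y):(x,hy)\notin E\}\le3\varepsilon\ \text{ for all }h\in H\quad\Longrightarrow\quad\pi(E^*)\ge1-6\varepsilon.\tag{2}$$

### The box distance

For each $h\in H$ there is a compact set $S_h$ with $\pi(S_h)>1-\varepsilon$ and
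$$\bar d(x,x')\le d(hy,y')+\varepsilon\quad\text{for }(x,y),(x',y')\in S_h.\tag{3}$$
Consider the closed set
$$E=\{(x,z):\bar d(x,u)\le\varepsilon\text{ for some }u\text{ with }(u,z)\in S_1\}.$$
By (3) with $h=1$,
$$\bar d(x,x')\le d(z,z')+3\varepsilon\quad\text{for }(x,z),(x',z')\in E.\tag{4}$$

Let $B_h$ be the projection of $S_h\cap S_1$ to $Y$, so that $\mu_Y(B_h)\ge1-2\varepsilon$. Suppose that $(x,y)\in S_h$ and $hy\in B_h$. Choose $u$ with $(u,hy)\in S_h\cap S_1$. Then (3) gives $\bar d(x,u)\le\varepsilon$, so $(x,hy)\in E$. Since $h$ preserves $\mu_Y$, the two suppositions exclude measure at most $3\varepsilon$. By (2), $\pi(E^*)\ge1-6\varepsilon$.

Now let $(x,y),(x',y')\in E^*$ and $a\in H$. By right invariance of $\lambda$, each of the conditions
$$(x,hay)\in E,\qquad(x',hy')\in E$$
holds for more than half of all $h$. Some $h$ therefore satisfies both, and (4) gives $\bar d(x,x')\le d(ay,y')+3\varepsilon$. Taking the infimum over $a$,
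$$\bar d(x,x')\le\bar d(y,y')+3\varepsilon\quad\text{for }(x,y),(x',y')\in E^*.\tag{5}$$

Exchanging $X$ and $Y$ gives the opposite estimate on another set of measure at least $1-6\varepsilon$. Intersect the two sets and take the closure of the image in $X/G\times Y/H$. This set has measure at least $1-12\varepsilon$ and distortion at most $3\varepsilon$. Hence $\square(X/G,Y/H)\le12\varepsilon$.

### The observable distance

The 1-Lipschitz functions on a quotient are exactly the invariant 1-Lipschitz functions on the space. Let $f\in\mathrm{Lip}_1(X)$ be $G$-invariant. For each $h\in H$ there is $f_h\in\mathrm{Lip}_1(Y)$ with
$$k_\pi(f(x),f_h(y))<\varepsilon,\qquad k_\pi(f(x),f_h(hy))<\varepsilon.$$
The first inequality gives $k_{\mu_Y}(f_h,f_1)<2\varepsilon$. Since $h$ preserves $\mu_Y$, the second then gives
$$k_\pi(f(x),f_1(hy))<3\varepsilon.\tag{6}$$
So (2) applies to $E=\{(x,z):|f(x)-f_1(z)|\le3\varepsilon\}$.

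Take the median of $f_1$ along each orbit:
$$F(y)=\min\bigl\{t:\lambda\{h:f_1(hy)\le t\}\ge\tfrac12\bigr\}.$$
This function is $H$-invariant. It is 1-Lipschitz because $|f_1(hy)-f_1(hy')|\le d(y,y')$ for every $h$. A closed interval carrying more than half of a distribution contains its median, so $|f(x)-F(y)|\le3\varepsilon$ on $E^*$. Thus $k_\pi(f(x),F(y))\le6\varepsilon$.

The same argument applies with $X$ and $Y$ exchanged. Hence $d_{\rm conc}(X/G,Y/H)\le6\varepsilon$. ∎

**Remark.** Write $q=d_{\rm conc}(X/G,Y/H)$ and $\delta=d_{\rm conc}((X,G),(Y,H))$. The estimate in [NS, Theorem 5.7] is
$$q\le\sqrt{3(D_\kappa+1)\delta}+\kappa\qquad(\kappa>0),$$
where $D_\kappa$ is the larger of the $\kappa$-observable diameters of $X$ and $Y$. That is, $D_\kappa$ is the infimum of all $D$ such that every 1-Lipschitz function on $X$ or $Y$ lies in some interval of length $D$ with probability at least $1-\kappa$.

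This estimate follows from (B). Approximating functions by constants gives $q\le\max\{\kappa,D_\kappa/2\}$. So either $q\le\kappa$, or $q^2\le(D_\kappa/2)(6\delta)=3D_\kappa\delta$.

## 5. Proof of (C)

Continuity follows from (1). The subsequence assertion then implies that preimages of compact sets are compact, so we prove that assertion. The limit group will consist of the automorphisms of $Y$ that are almost intertwined with elements of $G_n$ by approximating maps $p_n:X_n\to Y$.

Write $\mu_n=\mu_{X_n}$. After discarding finitely many terms, choose couplings $\pi_n$ and numbers $\varepsilon_n\to0$ with $b^{\pi_n}(1,1)<\varepsilon_n<1$.

### Step 1: approximating maps

We construct Borel maps $p_n:X_n\to Y$ such that, with $c=b$ and
$$\ell_n(g,h)=k_{\mu_n}(p_ng,hp_n),$$
the following hold for all $g\in\operatorname{Aut}X_n$ and $h\in\operatorname{Aut}Y$:

- **(P1)** $k_{\pi_n}(p_nx,y)\le\varepsilon_n$;
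- **(P2)** $c^\sigma(1,1)\le4\varepsilon_n$ for the measure $\sigma=(p_n,p_ng)_*\mu_n$ on $Y\times Y$;
- **(P3)** $c^{\pi_n}(g,h)\le\ell_n(g,h)+3\varepsilon_n$.

The constants leave room for Section 7.

Fix $n$. Take a compact set $T$ with $\pi_n(T)>1-\varepsilon_n$, and $r>0$, such that $\operatorname{dis}T+2r\le\varepsilon_n$. Let $K$ be the projection of $T$ to $X_n$. Choose finitely many $(x_i,y_i)\in T$ with the $x_i$ $r$-dense in $K$. Put $p_nx=y_i$, where $i$ is the first index minimizing $d(x,x_i)$. Every point of
$$S=T\cup\{(x,p_nx):x\in K\}$$
arises from a point of $T$ by moving its first coordinate by at most $r$. So $\operatorname{dis}S\le\varepsilon_n$.

In particular, $d(p_nx,y)\le\varepsilon_n$ for $(x,y)\in S$, which proves (P1).

The image of $K\cap g^{-1}K$ under $(p_n,p_ng)$ is a finite set of $\sigma$-measure at least $1-2\varepsilon_n$ and distortion at most $2\varepsilon_n$. This proves (P2).

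For $t>\ell_n(g,h)$, the set
$$\{(x,y)\in S:\ gx\in K,\ d(p_ngx,hp_nx)\le t\}$$
has $\pi_n$-measure at least $1-2\varepsilon_n-t$. Any two of its points satisfy
$$|d(gx,x')-d(p_ngx,y')|\le\varepsilon_n,\qquad d(p_ngx,hy)\le t+\varepsilon_n.$$
So $\operatorname{dis}_{g,h}$ of this set is at most $t+2\varepsilon_n$. This proves (P3).

### Step 2: the limit group

The group $G_n\times\operatorname{Aut}Y$ acts on Borel maps $X_n\to Y$ by $p\mapsto hpg^{-1}$, preserving $k_{\mu_n}$. The number $\ell_n(g,h)$ is the distance by which $(g,h)$ moves $p_n$. The triangle inequality therefore gives
$$\ell_n(g^{-1}g',h^{-1}h')\le\ell_n(g,h)+\ell_n(g',h').$$
Define $u_n(h)=\inf_{g\in G_n}\ell_n(g,h)\in[0,1]$. Then
$$u_n(1)=0,\qquad u_n(h^{-1}h')\le u_n(h)+u_n(h').\tag{7}$$
By (P1),
$$|u_n(h)-u_n(h')|\le k_{\mu_n}(hp_n,h'p_n)\le k_{\mu_Y}(h,h')+2\varepsilon_n.\tag{8}$$

Pass to a subsequence along which $u_n$ converges on a countable dense subset of $\operatorname{Aut}Y$. By (8) and compactness, it converges uniformly to a continuous function $u$. By (7),
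$$H=\{h\in\operatorname{Aut}Y:u(h)=0\}$$
is a closed subgroup.

### Step 3: convergence

By (P3), it suffices to show that the Hausdorff distance between $G_n$ and $H$ for the cost $\ell_n$ tends to zero. One half of this is $\sup_Hu_n\to0$, which holds by uniform convergence.

Suppose the other half fails. Then along a subsequence there are $g_n\in G_n$ and a fixed $\delta>0$ with
$$\ell_n(g_n,h)\ge\delta\quad\text{for all }h\in H.$$
By (P1), both marginals of $\sigma_n=(p_n,p_ng_n)_*\mu_n$ converge weakly to $\mu_Y$. By (P2), $c^{\sigma_n}(1,1)\to0$. Prokhorov's theorem and Lemma 1(i) give $\varphi\in\operatorname{Aut}Y$ with $\ell_n(g_n,\varphi)\to0$ along a further subsequence. Then $u(\varphi)=0$, so $\varphi\in H$, a contradiction. ∎

## 6. Lens spaces

Let $n=n(j)\to\infty$ and $\alpha_{ij}>0$. Give the ellipsoid
$$E_j=\Bigl\{z\in\mathbb C^n:\sum_{i\le n}|z_i|^2/\alpha_{ij}^2=1\Bigr\}\subset\ell^2(\mathbb C)$$
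the Euclidean distance and the image of the uniform measure on the unit sphere under $z_i\mapsto\alpha_{ij}z_i$. Put $a_{ij}=\alpha_{ij}/\sqrt{2n}$. (In [NS] the denominator is printed as $\sqrt n$. The Gaussian limit stated there requires the real dimension $2n$.)

Let $\xi_i$ be independent complex random variables whose real and imaginary parts are independent standard Gaussians. Suppose $\sum a_i^2<\infty$. Let $\Gamma$ be the mm-space given by the law of $(a_i\xi_i)_i$ on its support in $\ell^2(\mathbb C)$. The group $U(1)$ and its subgroup $\mathbb Z_j$ of $j$th roots of unity act by scalar multiplication.

**Corollary 3** ([NS, Theorem 7.1]). *If $\sum_{i\le n(j)}(a_{ij}-a_i)^2\to0$, then $(E_j,\mathbb Z_j)\to(\Gamma,U(1))$ and $E_j/\mathbb Z_j\to\Gamma/U(1)$ in the box metric.*

*Proof.* Couple the two measures by $x=r_jw_j$ and $y=(a_i\xi_i)_i$, where
$$w_j=(a_{ij}\xi_i)_{i\le n},\qquad r_j=\Bigl(\frac1{2n}\sum_{i\le n}|\xi_i|^2\Bigr)^{-1/2}.$$
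The law of large numbers gives $r_j\to1$. Also,
$$\mathbb E\|w_j-y\|^2=2\sum_{i\le n}(a_{ij}-a_i)^2+2\sum_{i>n}a_i^2\to0.$$
Hence, for each $\varepsilon>0$, the set $S=\{(x,y):\|x-y\|+4\|y\|/j\le\varepsilon\}$ has probability tending to $1$.

If $\zeta\in\mathbb Z_j$, $\theta\in U(1)$ and $|\zeta-\theta|\le4/j$, then $\operatorname{dis}_{\zeta,\theta}S\le2\varepsilon$. Since $\mathbb Z_j$ is $4/j$-dense in $U(1)$, the first assertion follows. The second follows from (B). ∎

This completes the proofs of the four main results of [NS].

## 7. A supplement: properness for the observable distance

**Proposition 4.** *Part (C) also holds for $d_{\rm conc}$.*

*Proof.* Continuity again follows from (1). Steps 2 and 3 of Section 5 use only (P1)–(P3), so it suffices to establish these for $c=\rho$. Choose couplings with $\rho^{\pi_n}(1,1)<\delta_n\to0$.

Given $r>0$, choose $y_1,\dots,y_N\in Y$ whose $r$-balls cover measure at least $1-r$. Choose $f_i\in\mathrm{Lip}_1(X_n)$ with $k_{\pi_n}(f_i(x),d(y,y_i))<\delta_n$. Put $px=y_i$, where $i$ is the first index minimizing $f_i(x)$. Outside a set of measure at most $r+N\delta_n$, we have $d(px,y)\le r+2\delta_n$. Since $r$ is arbitrary, the infimum of $k_{\pi_n}(px,y)$ over Borel maps $p$ tends to zero. So there are maps $p_n$ and numbers $\varepsilon_n\ge\delta_n$, with $\varepsilon_n\to0$, satisfying (P1).

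Call $f\in\mathrm{Lip}_1(X_n)$ and $f'\in\mathrm{Lip}_1(Y)$ *partners* if $k_{\pi_n}(f(x),f'(y))\le\varepsilon_n$. Every function in either class has a partner. By (P1) and invariance of $\mu_n$, partners satisfy
$$k_{\mu_n}(fg,f'p_ng)=k_{\mu_n}(f,f'p_n)\le2\varepsilon_n.$$
Thus $\mathrm{Lip}_1(Y)\circ p_n$ and $\mathrm{Lip}_1(Y)\circ p_ng$ are both within Hausdorff distance $2\varepsilon_n$ of $\mathrm{Lip}_1(X_n)$. This gives (P2).

Finally, for partners $f,f'$, compare in turn the functions
$$f(gx),\qquad f'(p_ngx),\qquad f'(hp_nx),\qquad f'(hy).$$
The successive $k_{\pi_n}$-distances are at most $2\varepsilon_n$, $\ell_n(g,h)$ and $\varepsilon_n$. This gives (P3). ∎
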